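\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=22mm,right=18mm,top=20mm,bottom=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}

\title{Sharp equal-weight discretization of $L_p$ norms down to $p=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_N$ be an $N$-dimensional space of functions on a probability space with
$\|f\|_\infty\le\sqrt{KN}\|f\|_2$ on $F_N$. We prove that
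$C\eps^{-2}KN\log(2N)$ independent points, with $C$ absolute, approximate
$\int|f|^p$ with relative error $\eps$ for all $f\in F_N$ and all $p\in[0,2]$ at once.
For real spaces the same sample works for every concave function of $f^2$ that is
nonnegative and vanishes at zero. This removes the lower cutoff on $p$ from a
theorem of Dai and Kosov.

We also determine how many equally weighted points are needed when they may be
chosen freely. For $p$ bounded away from $2$, $K\ge2$, small $\eps$ and
$N\ge\eps^{-4}$, the answer is of order
\[
\eps^{-2}KN\min\{1/p,\ \log N\}.
\]
In particular, on the whole range $[0,2]$ no choice of points improves on the
order given by random sampling.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

We call a real random variable $\zeta$ \emph{$\sigma$-subgaussian} if
$\E e^{t\zeta}\le e^{\sigma^2t^2/2}$ for all real $t$. Let $\mathcal C$ be the class of
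nonzero functions $\varphi(u)=\chi(u^2)$, where $\chi\colon[0,\infty)\to[0,\infty)$ is
concave and $\chi(0)=0$. It contains $|u|^p$ for $0\le p\le2$, where
$|u|^0:=\one_{\{u\ne0\}}$, as well as $\min\{u^2,1\}$, $\log(1+u^2)$ and the Huber
function. We begin with a moment estimate that is uniform over this class.

\begin{theorem}\label{th-moment}
Let $E\subset\R^m$ be an $N$-dimensional subspace such that
\begin{equation}\label{eq-delta}
\|x\|_\infty\le\sqrt\delta\,\|x\|_2\quad\forall x\in E,
\end{equation}
and let $\zeta_1,\dots,\zeta_m$ be independent and $1$-subgaussian. Then, for $r\ge1$,
\[
\biggl[\E\biggl(\sup_{\varphi\in\mathcal C}\ \sup_{x\in E\setminus\{0\}}
\frac{\bigl|\sum_j\zeta_j\varphi(x_j)\bigr|}{\sum_j\varphi(x_j)}\biggr)^r\biggr]^{1/r}
\le C\sqrt{\delta\,(\log(2N)+r)},
\]
where $C$ is an absolute constant.
\end{theorem}

The cases $\varphi(u)=u^2$ and $\varphi(u)=|u|$ are due to Rudelson \cite{Rud} and
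Talagrand \cite{Tal90}. Other powers were treated with logarithmic losses in
\cite{Tal95,Zva}. Dai and Kosov \cite[Theorem~1.1]{DK1} removed these losses and
obtained the bound $8\sqrt{\delta(p_0^{-1}\log(2N)+r)}$, uniformly over the powers
$p\in[p_0,2]$. Theorem~\ref{th-moment} shows that neither the cutoff $p_0$ nor the
homogeneity of $\varphi$ is needed.

Now let $F_N$ be a real or complex $N$-dimensional space of everywhere defined bounded
measurable functions on a probability space $(\Omega,\mu)$, and assume that
\begin{equation}\label{eq-nik}
\sup_\Omega|f|\le\sqrt{KN}\,\|f\|_{L_2(\mu)}\quad\forall f\in F_N.
\end{equation}
We look for points $\xi^1,\dots,\xi^m\in\Omega$, with repetitions allowed, such that
\begin{equation}\label{eq-mz}
(1-\eps)\int|f|^p\,d\mu\le\frac1m\sum_{j=1}^m|f(\xi^j)|^p\le(1+\eps)\int|f|^p\,d\mu
\quad\forall f\in F_N.
\end{equation}

\begin{theorem}\label{th-random}
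There are absolute constants $C,c>0$ with the following property. Assume
\eqref{eq-nik}, and let $\eps\in(0,1)$ and $m\ge C\eps^{-2}KN\log(2N)$. With
probability at least $1-\exp(-cm\eps^2/(KN))$, independent points
$\xi^1,\dots,\xi^m$ with law $\mu$ satisfy \eqref{eq-mz} for all $p\in[0,2]$.
If $F_N$ is real, then on the same event \eqref{eq-mz} holds with $\varphi(f)$ in
place of $|f|^p$, for all $\varphi\in\mathcal C$.
\end{theorem}

In \cite[Theorem~1.2]{DK1} the range is $[p_0,2]$ and the sample size carries an extra
factor $p_0^{-1}$. The argument of \cite[Section~5]{DK1}, run with
Theorem~\ref{th-random}, lowers the dimension of the random $(1+\eps)$-embedding of an
$N$-dimensional subspace of $L_p$ into $\ell_p^m$ from $Cp^{-3}\eps^{-2}N\log(2N)$ to
$Cp^{-2}\eps^{-2}N\log(2N)$. The single exponent $p=0$ belongs to the theory of cut,
code and matroid sparsification \cite{Kar,KPS,Qua}. Sampling bounds for nonhomogeneous
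losses, with further logarithmic factors, are given in \cite{JLLS}.

For a fixed $p>0$, well chosen points do better than random ones. If unequal weights are
allowed, $C_p\eps^{-2}N$ points suffice for $p=2$ \cite{BSS}, for $p=1$ \cite{RR} and
for $1<p<2$ \cite{DK2}. As reported in \cite{DK2}, the linear order in $N$ for
$0<p<2$ also appears in \cite{SZ}. The equal-weight problem is of Kadison--Singer type,
and for $p=2$ its solution rests on \cite{MSS}. For $p<2$, the best result we know is
that of Dai and Kosov \cite{DK3}. They obtain \eqref{eq-mz} for all $p\in[p_0,2]$ with
\[
m\le C_{p_0}KN\eps^{-2/p_0}\log^{1/p_0}(2/\eps)\quad(p_0<1),\qquad
m\le CKN\eps^{-2}\log^3(2/\eps)\quad(p_0=1).
\]
We obtain the right dependence on both $\eps$ and $p_0$.

\begin{theorem}\label{th-equal}
Assume \eqref{eq-nik}, and let $0<p_0\le p_1<2$ and $\eps\in(0,1)$. For every integer
\[
m\ge C(2-p_1)^{-3}\,p_0^{-1}\eps^{-2}KN,
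\]
where $C$ is absolute, there are points $\xi^1,\dots,\xi^m$ that satisfy \eqref{eq-mz}
for all $p\in[p_0,p_1]\cup\{2\}$.
\end{theorem}

\begin{theorem}\label{th-lower}
Let $p\in[0,2]$, $K\ge2$, $0<\eps\le1/64$ and $N\ge\eps^{-4}$. There is a real space
$F_N$ satisfying \eqref{eq-nik} for which \eqref{eq-mz}, with this single exponent $p$,
forces
\[
m\ge c\,\eps^{-2}KN\min\{1/p,\ \log N\},
\]
where $c>0$ is absolute and $1/0:=\infty$.
\end{theorem}

Thus, for $0\le p\le p_1<2$ and for $K,\eps,N$ as in Theorem~\ref{th-lower}, the
worst-case number of equally weighted points is of order
$\eps^{-2}KN\min\{1/p,\log N\}$, with constants depending only on $p_1$. Taking $p=0$
shows that the sample size in Theorem~\ref{th-random} is optimal among all choices of
points.

We fall short in one respect. We expect that the factor $(2-p_1)^{-3}$ in
Theorem~\ref{th-equal} can be removed, but we have not proved this. The bounds of
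\cite{DK3} are uniform up to $p=2$, and in that respect they are not superseded.

\subsection{Proof strategy}

Theorem~\ref{th-moment} reduces to the function $\min\{u^2,1\}$, whose sublevel sets may
be unbounded. We cover each of them by cylinders, that is, by neighborhoods of
low-dimensional subspaces. The subspaces come from a random subsample, in the spirit of
Karger's counting of small cuts \cite{Kar}. On one cylinder, the contraction principle
and Rudelson's inequality suffice.

For Theorem~\ref{th-equal} we repeatedly halve a large sample, as in \cite{DK3}. The
signs for one halving come from the method of Guo, Fang and Lu \cite{GFL}, in the form
given by Karingula and Lovett \cite{KL}: a symmetric convex set contains a multiple of a
sign vector if it carries a density that changes little under coordinate shifts.
A related Fisher information criterion appears in \cite{AS}. Our task is to construct
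this density. As in \cite{BKMT,DK2}, we work with $1-\cos u$, of which $|u|^p$ is a scale
mixture. By duality, it is enough to control a weighted sum of the coordinate
variations. We regularize the weights by Rubio de Francia's iteration \cite{RdF} and group
the coordinates by the size of their weights. The main estimate,
Lemma~\ref{lem-width}, bounds the Gaussian process of one group in terms of the groups
with comparable weights, up to geometrically decaying tails. It is proved by chaining
with mutual information, a technique for which we refer to \cite{AAV}.

\subsection{Notation}

The letters $C,c$ denote positive absolute constants, $|y|$ is the Euclidean norm, $g$ is
a standard Gaussian vector, and $\gamma$ is its law. In \eqref{eq-delta} we may and do
assume $\delta\le1$. Rescaling the rows of an orthonormal basis of $E$ gives vectors
$v_j\in\R^N$ such that
\begin{equation}\label{eq-frame}
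|v_j|\le1,\qquad \delta\sum_{j=1}^mv_jv_j^*=I,\qquad
E=\{x(y)\colon y\in\R^N\},\quad x_j(y):=\langle v_j,y\rangle .
\end{equation}
We use the contraction principle, Gaussian concentration and Dudley's bound \cite{LT},
and the Sudakov--Fernique inequality for processes with equal means
\cite[Theorem~2.2.3]{AT}. Integrating the tail shows that a $\sigma$-subgaussian $X$
satisfies
\begin{equation}\label{eq-tail}
\E(X^2-7\sigma^2t)_+\le\sigma^2e^{-2t},\qquad
\E(|X|-\sigma\sqrt{7t})_+\le\sigma e^{-2t}\qquad(t\ge1).
\end{equation}

\subsection{Organization of the paper}

Section~\ref{sect-cyl} constructs the cylinders. Theorems~\ref{th-moment}
and~\ref{th-random} are proved in Sections~\ref{sect-moment} and~\ref{sect-random}.
Sections~\ref{sect-width} and~\ref{sect-signs} produce the signs, from which
Theorem~\ref{th-equal} follows in Section~\ref{sect-equal}. The lower bound is proved in
Section~\ref{sect-lower}.

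\section{Covering by cylinders}\label{sect-cyl}

Put $L:=\log(2N)$, $\phi_0(u):=\min\{u^2,1\}$, and
\[
\cY_\ell:=\Bigl\{y\in\R^N\colon\delta\sum_j\phi_0(x_j(y))\le\ell\Bigr\}.
\]
The set $\cY_\ell$ is symmetric and contains the ball of radius $\sqrt\ell$. Also,
$\cY_\ell+\cY_{\ell'}\subset\cY_{2\ell+2\ell'}$.

\subsection{The main construction}

\begin{lemma}\label{lem-cyl}
Let $t=8L$ and $\ell\ge1$. There is a random subspace $V\subset\R^N$ such that
\[
\PP\bigl(\dim V\le24\ell,\ \dist(y,V)^2\le8\ell\bigr)\ge\tfrac12e^{-t\ell}
\quad\forall y\in\cY_\ell.
\]
\end{lemma}

\begin{proof}
Let $n_j$ be independent Poisson variables with mean $t\delta$, and let
$Q=\sum_jn_jv_jv_j^*$. Let $V$ be spanned by the eigenvectors of $Q$ with eigenvalues at
most $t/4$. For $y\in\cY_\ell$,
\[
\E e^{-\langle Qy,y\rangle}=\exp\Bigl(-t\delta\sum_j(1-e^{-x_j(y)^2})\Bigr)\ge e^{-t\ell}.
\]
So $\langle Qy,y\rangle\le2t\ell$ with probability at least $e^{-t\ell}-e^{-2t\ell}$, and
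in that case $\dist(y,V)^2\le8\ell$.

Let $k=\lfloor24\ell\rfloor+1$. If $k>N$, the condition on $\dim V$ always holds.
Otherwise, let $A_j$ be the derivation of the exterior power $\bigwedge^k\R^N$ induced by
$v_jv_j^*$. Then $0\preceq A_j\preceq I$ and $\delta\sum_jA_j=kI$. The least eigenvalue of
$\sum_jn_jA_j$ is the sum of the $k$ least eigenvalues of $Q$. Since
$\log\E e^{-n_jA_j}=t\delta(e^{-A_j}-I)\preceq-t\delta A_j/2$, the Lieb--Tropp inequality
\cite[Lemma~3.5.1]{Tropp15} gives
\[
\PP(\dim V\ge k)\le e^{tk/4}\,\E\tr e^{-\sum_jn_jA_j}
\le e^{tk/4}N^ke^{-tk/2}\le e^{-tk/8}\le e^{-3t\ell}.
\]
Finally, $e^{-t\ell}-e^{-2t\ell}-e^{-3t\ell}\ge\frac12e^{-t\ell}$.
\end{proof}

\subsection{An entropy estimate}

Let $T_R$ truncate each coordinate to the interval $[-R,R]$.

\begin{lemma}\label{lem-vc}
Let $V\subset\R^N$ have dimension $d\ge1$, and let $\ell>0$, $R\ge1$, $0<\eta\le1$. The set
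$\{T_Rx(y)\colon y\in V\cap\cY_\ell\}$ contains a Euclidean $\eta\sqrt{\ell/\delta}$-net
with at most $(CRd/\eta)^{Cd}$ elements.
\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_d$ in the compact set $V\cap\cY_\ell\cap\{|y|\le M\}$ so that their
determinant is maximal. Each $y$ in this set is a combination of the $y_i$ with
coefficients in $[-1,1]$. Hence $|T_Rx_j(y)|^2\le R^2d\sum_i\phi_0(x_j(y_i))$. Letting
$M\to\infty$, we see that the coordinatewise envelope of the set in the lemma has norm at
most $Rd\sqrt{\ell/\delta}$. A monotone image of a $d$-dimensional function space is a
VC-subgraph class of index at most $d+2$. The claim follows from the covering bound for
such classes \cite[Theorem~2.6.7]{VW}.
\end{proof}

\section{Proof of Theorem~\ref{th-moment}}\label{sect-moment}

Let $\phi(u):=1-(1-u^2/2)_+^2$. Then $0\le\phi\le\phi_0$, $\phi(u)=1$ for $|u|\ge2$,
$|\phi'|\le2$, and $\phi'$ is $4$-Lipschitz. Moreover, $\phi(u)$ is a $1$-Lipschitz
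function of $u^2$, and $\phi_0$ is a $2$-Lipschitz function of $\phi$. For
$\cY\subset\R^N$ put
\[
W(\cY):=\sup_{y\in\cY}\Bigl|\sum_jg_j\phi(x_j(y))\Bigr|.
\]
If $\cY\subset\cY_\ell$, this is a $\sqrt{\ell/\delta}$-Lipschitz function of $g$.

\begin{lemma}\label{lem-level}
For every $\ell\ge1$, we have $\E W(\cY_\ell)\le C\ell\sqrt{L/\delta}$.
\end{lemma}

\begin{proof}
Let $\mathcal F=\{(\phi(x_j(y)))_j\colon y\in\cY_{52\ell}\}$. Lemma~\ref{lem-vc} with
$V=\R^N$ and $R=2$, together with Dudley's bound, gives for $0<\eta\le2$
\begin{equation}\label{eq-dudley}
\E\sup\bigl\{|\langle g,f-f'\rangle|\colon f,f'\in\mathcal F,\
|f-f'|\le\eta\sqrt{\ell/\delta}\bigr\}\le C\eta\sqrt{N\ell\log(CN/\eta)/\delta}.
\end{equation}
Taking $\eta=1$ and $f'=0$ settles the case $\ell\ge N$. Assume that $\ell<N$, and let
$B$ be the ball of radius $\sqrt{8\ell}$ centered at $0$.

\emph{One ball.} Fix $y_0\in\cY_{18\ell}$ and put $b_j=x_j(y_0)$. Write
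\[
\phi(b_j+u)=\phi(b_j)+\phi(u)+\Delta_j(u),\qquad
\Delta_j(0)=0,\quad|\Delta_j'|\le4\min\{|b_j|,1\}.
\]
Apply the contraction principle to the last two terms, comparing them with $u^2$ and with
$\min\{|b_j|,1\}u$. This gives
\[
\E W(y_0+B)\le C\sqrt{\ell/\delta}+C\ell\,\E\Bigl\|\sum_jg_jv_jv_j^*\Bigr\|_{\rm op}
+C\sqrt\ell\,\E\Bigl|\sum_jg_j\min\{|b_j|,1\}v_j\Bigr|.
\]
The first expectation on the right is at most $\sqrt{2L/\delta}$ by Rudelson's inequality
\cite[Theorem~4.1.1]{Tropp15}, and the second is at most $\sqrt{18\ell/\delta}$. Thus
$\E W(y_0+B)\le C\ell\sqrt{L/\delta}$.

\emph{One cylinder.} Fix $V$ with $\dim V\le24\ell$, and let $R=\sqrt{8\ell}+2$. A point
$y\in\cY_\ell\cap(V+B)$ can be written as $y'+z$ with $y'\in V\cap\cY_{18\ell}$ and
$z\in B$. Since $|x_j(z)|\le R-2$, we have
$\phi(x_j(y))=\phi(T_Rx_j(y')+x_j(z))$. By Lemma~\ref{lem-vc}, there is a set of at most
$e^{C\ell L}$ points $y_0\in V\cap\cY_{18\ell}$, one of which satisfies
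$|T_Rx(y')-T_Rx(y_0)|\le N^{-1}\sqrt{\ell/\delta}$. The elements of $\mathcal F$ given by
$y$ and by $y_0+z$ are then within $2N^{-1}\sqrt{\ell/\delta}$ of each other. By
\eqref{eq-dudley} with $\eta=2/N$, and by Gaussian concentration for the maximum,
\begin{equation}\label{eq-one-cyl}
\E W(\cY_\ell\cap(V+B))\le\E\max_{y_0}W(y_0+B)+C\sqrt{\ell/\delta}\le C\ell\sqrt{L/\delta}.
\end{equation}

\emph{Averaging.} Take $V$ from Lemma~\ref{lem-cyl}, independent of $g$. Put
$W_V=W(\cY_\ell\cap(V+B))$ if $\dim V\le24\ell$, and $W_V=0$ otherwise. For every $g$ and
$\beta>0$, that lemma gives $e^{\beta W(\cY_\ell)}\le2e^{8L\ell}\,\E_Ve^{\beta W_V}$.
Jensen's inequality, \eqref{eq-one-cyl} and concentration yield
\[
\E W(\cY_\ell)\le\frac{8L\ell+1}\beta+C\ell\sqrt{L/\delta}+\frac{\beta\ell}{2\delta}.
\]
It remains to take $\beta=\sqrt{\delta L}$.
\end{proof}

By concavity, each $\varphi\in\mathcal C$ has the form
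\begin{equation}\label{eq-mixture}
\varphi(u)=c_0\one_{\{u\ne0\}}+c_1u^2+\int_{(0,\infty)}\phi_0(u/\rho)\,\nu(d\rho),
\qquad c_0,c_1\ge0,\ \nu\ge0.
\end{equation}
The first two terms are limits of multiples of $\phi_0(u/\rho)$. As $E$ is invariant under
dilations, the supremum in Theorem~\ref{th-moment} equals the one for $\varphi=\phi_0$.
It is a seminorm of $(\zeta_j)$. By symmetrization and comparison of tails
\cite[Lemma~4.6]{LT}, we may replace $\zeta$ by $g$ at the cost of an absolute factor.

For $\varphi=\phi_0$ the ratio is constant on rays inside the unit cube, so we may assume
that $\|x\|_\infty\ge1$. Then
$\sum_j\phi_0(x_j)\ge\|x\|_2^2/\|x\|_\infty^2\ge1/\delta$. Hence the supremum is at most
\[
\sup_{n\ge0}2\delta\,2^{-n}W_n,\qquad
W_n:=\sup_{y\in\cY_{2^n}}\Bigl|\sum_jg_j\phi_0(x_j(y))\Bigr|.
\]
By contraction and Lemma~\ref{lem-level}, the variable $\delta2^{-n}W_n$ has mean at most
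$C\sqrt{\delta L}$. It is $\sqrt{\delta2^{-n}}$-Lipschitz in $g$. So the $L_r$ norm of the
supremum is at most $C\sqrt{\delta L}+C\sum_{n\ge0}\sqrt{r\delta2^{-n}}$.
\qed

\section{Proof of Theorem~\ref{th-random}}\label{sect-random}

The deduction follows \cite[Section~4]{DK1}. Let $F_N$ be real, and put
\[
Z_\xi:=\sup_{f\in F_N\setminus\{0\}}
\biggl|\frac{m^{-1}\sum_j\phi_0(f(\xi^j))}{\int\phi_0(f)\,d\mu}-1\biggr|.
\]
By \eqref{eq-mixture}, it suffices to show that $Z_\xi\le\eps$ with the stated
probability. Condition \eqref{eq-nik} implies $\phi_0(f)\le KN\int\phi_0(f)\,d\mu$
pointwise, so $Z_\xi$ is bounded.

Let $\tilde\xi$ be an independent copy of the sample. Let $\mathcal A$ be the event that
$m^{-1}\sum_jf(\tilde\xi^j)^2\ge\frac12\|f\|_{L_2(\mu)}^2$ for all $f\in F_N$. The matrix
Chernoff bound \cite[Corollary~5.2]{Tropp12} gives
$\PP(\mathcal A)\ge1-Ne^{-m/(8KN)}\ge\frac12$. On $\mathcal A$, the restrictions of $F_N$
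to the $2m$ points of both samples satisfy \eqref{eq-delta} with $\delta=2KN/m$. Also, the
sum of $\phi_0(f)$ over these points is at most
$m(2+Z_\xi+Z_{\tilde\xi})\int\phi_0(f)\,d\mu$.

Symmetrize $Z_\xi$ and restrict to $\mathcal A$, which is independent of $\xi$ and of the
random signs. Then apply Theorem~\ref{th-moment} conditionally on both samples, with
coefficient $0$ at the points $\tilde\xi^j$. We get
\[
(\E Z_\xi^r)^{1/r}\le C\sqrt{KN(L+r)/m}\,\bigl(1+(\E Z_\xi^r)^{1/r}\bigr).
\]
For $r=cm\eps^2/(KN)\ge L+1$, the first factor on the right is at most $\eps/4$. Hence
$(\E Z_\xi^r)^{1/r}\le\eps/2$ and $\PP(Z_\xi>\eps)\le2^{-r}$.

If $F_N$ is complex, apply the real case to the functions
$\operatorname{Re}(e^{i\theta}f)$ on $\Omega\times[0,2\pi]$. They form a real space of
dimension $2N$ that satisfies \eqref{eq-nik} with the same $K$. Use the resulting
inequality for $e^{is}f$ and average over $s$. The mean of
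$|\operatorname{Re}(e^{is}z)|^p$ is a fixed positive multiple of $|z|^p$ for each $p\ge0$,
so \eqref{eq-mz} follows.
\qed

\section{A localized width estimate}\label{sect-width}

In this section and the next we fix
\[
1\le b<2,\qquad0<a\le(2-b)/4,
\]
and we write
\[
\psi(u):=1-\cos u,\qquad\Psi(u):=\min\{|u|^a,|u|^b\},\qquad
\Phi(u):=\min\{|u|^{2a},|u|^b\}.
\]
Thus $\psi\le2\Psi\le2\Phi$. We keep the notation \eqref{eq-frame}.

\subsection{Estimating a vector from a noisy observation}

Let $Y$ be a random vector in $\R^N$ taking finitely many values, and put
$x_j=\langle v_j,Y\rangle$. Let $H\succ0$, and suppose that we observe
$\Xi=Y+H^{-1/2}G$, where $G$ is a standard Gaussian vector independent of $Y$. Set
\[
D:=Y-\E[Y\mid\Xi],\qquad\fm:=\E\langle HD,D\rangle .
\]
Then $H^{1/2}D=\E[G\mid\Xi]-G$. By the Cauchy--Schwarz and Jensen inequalities,
\begin{equation}\label{eq-subg}
\langle H^{1/2}D,w\rangle\ \text{ is $2|w|$-subgaussian for every }w\in\R^N.
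\end{equation}

\begin{lemma}\label{lem-mmse}
Suppose that $\Gamma,h_j>0$ satisfy
\begin{equation}\label{eq-H}
H\preceq\Gamma I,\qquad\delta\sum_jh_jv_jv_j^*\preceq2H,\qquad
\langle Hv_j,v_j\rangle\le2h_j.
\end{equation}
Then, for any $t_j\ge1$, we have
$\fm\le C\delta\sum_j\bigl(\E\pi_j(x_j)+e^{-t_j}\bigr)$, where
\[
\pi_j(u):=\min\bigl\{\Gamma u^2,\sqrt{h_jt_j}\,|u|\bigr\}\one_{\{h_ju^2\le Ct_j\}}
+\one_{\{h_ju^2>t_j\}}.
\]
\end{lemma}

\begin{proof}
Put $d_j=\langle v_j,D\rangle$, $\bar x_j=x_j-d_j$ and $G_j=\langle G,H^{1/2}v_j\rangle$.
Let $\alpha_j=\langle HD,v_j\rangle=\E[G_j\mid\Xi]-G_j$. Both $G_j$ and $\alpha_j$ are
$3\sqrt{h_j}$-subgaussian. By \eqref{eq-frame} and \eqref{eq-H},
\begin{equation}\label{eq-absorb}
\delta\sum_jh_j\E d_j^2\le2\fm,\qquad\delta\sum_j\E\alpha_j^2=\E|HD|^2\le\Gamma\fm .
\end{equation}
Let $\rho_j^2=C_0t_j/h_j$, with $C_0\ge4$ chosen below. Define the events
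$\mathcal A_j=\{|\bar x_j|>\rho_j\}$ and $\mathcal B_j=\{|d_j|>\rho_j/2\}$. Since
$\E[\alpha_j\mid\Xi]=0$,
\[
\fm=\E\langle HD,Y\rangle=\delta\sum_j\E\,\alpha_j\bigl(x_j-\bar x_j\one_{\mathcal A_j}\bigr).
\]
If $\mathcal A_j$ fails and $|x_j|>2\rho_j$, then $|x_j|\le2|d_j|$ and $\mathcal B_j$
holds. Therefore
\[
|x_j-\bar x_j\one_{\mathcal A_j}|\le|x_j|\one_{\{|x_j|\le2\rho_j\}}
+|d_j|(\one_{\mathcal A_j}+2\one_{\mathcal B_j}).
\]

For the first term we use the better of two bounds. When $|x_j|\le2\rho_j$,
\[
|\alpha_jx_j|\le\frac{\alpha_j^2}{4\Gamma}+\Gamma x_j^2
\quad\text{and}\quad
|\alpha_jx_j|\le8\sqrt{h_jt_j}\,|x_j|+2\rho_j\bigl(|\alpha_j|-8\sqrt{h_jt_j}\bigr)_+ .
\]
By \eqref{eq-absorb} and \eqref{eq-tail}, its total contribution is at most
$\fm/4+C\delta\sum_j(\E\pi_j(x_j)+e^{-t_j})$, with $C$ depending only on $C_0$.

For the second term,
\[
|\alpha_jd_j|(\one_{\mathcal A_j}+2\one_{\mathcal B_j})
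\le\tfrac18h_jd_j^2+Ch_j^{-1}\alpha_j^2(\one_{\mathcal A_j}+\one_{\mathcal B_j}),
\]
and the terms $h_jd_j^2/8$ contribute at most $\fm/4$. The event $\mathcal A_j$ is
determined by $\Xi$, so $\E\alpha_j^2\one_{\mathcal A_j}\le\E G_j^2\one_{\mathcal A_j}$.
Also $\mathcal A_j\subset\{|x_j|>\rho_j/2\}\cup\mathcal B_j$, and $G_j$ is independent of
$x_j$. Using \eqref{eq-tail} on $\mathcal B_j$, we find
\[
h_j^{-1}\E\alpha_j^2(\one_{\mathcal A_j}+\one_{\mathcal B_j})
\le C\bigl(\PP(h_jx_j^2>t_j)+t_j\PP(\mathcal B_j)+e^{-t_j}\bigr),
\]
with $C$ independent of $C_0$. By Chebyshev's inequality and \eqref{eq-absorb},
$\delta\sum_jt_j\PP(\mathcal B_j)\le8\fm/C_0$. For a large absolute $C_0$, these terms
contribute at most $\fm/4$. Moving $3\fm/4$ to the left side completes the proof.
\end{proof}

\subsection{Chaining}

We call positive weights $\omega_1,\dots,\omega_m$ \emph{regular} if
\begin{equation}\label{eq-regular}
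\langle\Sigma v_j,v_j\rangle\le2\omega_j\quad\text{for all }j,\qquad\text{where}\quad
\Sigma:=\delta\sum_j\omega_jv_jv_j^*.
\end{equation}

\begin{lemma}\label{lem-width}
Let $\omega$ be regular, $\tau>0$, $t\ge1/a$, $S\subset\{j\colon\omega_j\ge\tau\}$ and
$\theta_j:=\min\{\omega_j/\tau,1\}$. Let $Y$ take finitely many values in $\R^N$ and
depend in any way on a standard Gaussian vector $g\in\R^S$. Then, with
$x_j=\langle v_j,Y\rangle$,
\[
\E\sum_{i\in S}g_i\psi(x_i)\le\frac{C\sqrt{\delta t}}{2-b}\,\Lambda,\qquad
\Lambda:=\sum_{j=1}^m\bigl(\theta_j^{a/4}\,\E\Psi(x_j)+e^{-t}\theta_j^2\bigr).
\]
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$ define
\[
\Gamma_k=4^kt,\quad\tau_k=4^{-\max\{k,0\}}\tau,\quad
H_k=\Gamma_k\min\{\Sigma/\tau_k,1\},\quad\theta_{j,k}=\min\{\omega_j/\tau_k,1\},
\]
where the minimum in $H_k$ is applied to the eigenvalues. Then
$4H_k\preceq H_{k+1}\preceq16H_k$.

Conditions \eqref{eq-H} hold for $H_k$, $\Gamma_k$ and $h_j=\Gamma_k\theta_{j,k}$. The
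first is clear and the third follows from \eqref{eq-regular}. For the second, the matrix
$B=\delta\sum_j\theta_{j,k}v_jv_j^*$ satisfies $B\preceq I$ and $B\preceq\Sigma/\tau_k$.
Hence $2B^{-1}\succeq I+\tau_k\Sigma^{-1}\succeq\Gamma_kH_k^{-1}$.

Let $(Z_k)$ be a centered Gaussian sequence, independent of $(g,Y)$, with
$\E Z_kZ_{k'}^*=H_{\max\{k,k'\}}^{-1}$. Put $\Xi_k=Y+Z_k$. Each $\Xi_k$ is obtained from
$\Xi_{k+1}$ by adding independent noise. So, for functions of $(g,Y)$, conditioning on
$\Xi_k$ is the same as conditioning on $(\Xi_{k'})_{k'\le k}$. Let $D_k$ and $\fm_k$ be
the quantities $D$ and $\fm$ for the observation $\Xi_k$.

\emph{Step 1: estimation errors.} Let $\beta=b+2a$, so that $1\le\beta\le2-(2-b)/2$. We
claim that
\begin{equation}\label{eq-sum-m}
\sum_{k'\le k}\fm_{k'}\le C\delta t\,2^{\beta k}\Lambda\qquad(k\ge0).
\end{equation}
At scale $k$, apply Lemma~\ref{lem-mmse} with $t_j=t+|k|+2\log(1/\theta_j)$, and call
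the resulting function $\pi_{j,k}$. The terms $e^{-t_j}$, summed over $k$, give at most
$Ce^{-t}\theta_j^2$. Since $t\ge1/a$, we have
$(t_j/t)^2\le C2^{a|k|}\theta_j^{-a/4}$. With $z_k=2^k\theta_{j,k}^{1/2}|u|$, it follows
that
\begin{equation}\label{eq-pi}
\pi_{j,k}(u)\le Ct\,2^{a|k|}\theta_j^{-a/4}\,
\frac{\min\{4^ku^2,z_k\}}{1+z_k^2}+\one_{\{z_k>1\}}.
\end{equation}
We shall use the inequality
\begin{equation}\label{eq-elem}
\min\{u^2,z,z^a\}\le\theta^{a/2}\Psi(u)\qquad\text{for }z=\theta^{1/2}|u|,\ 0<\theta\le1.
\end{equation}
For $|u|\ge1$ it is immediate. For $|u|\le1$, use
$\min\{u^2,z\}\le|u|^{2(b-1)}z^{2-b}$.

For $k\le0$ we have $z_k=2^kz_0$, and summing geometric series gives
\[
\sum_{k\le0}2^{-ak}\frac{\min\{4^ku^2,z_k\}}{1+z_k^2}\le C\min\{u^2,z_0,z_0^a\},\qquad
\sum_{k\le0}\one_{\{z_k>1\}}\le\frac Ca\,z_0^a\one_{\{z_0>1\}}.
\]
If $z_0>1$, the minimum here equals $z_0^a$. Thus \eqref{eq-pi} and \eqref{eq-elem} give
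$\sum_{k\le0}\pi_{j,k}(u)\le Ct\,\theta_j^{a/4}\Psi(u)$. For $k>0$, apply
\eqref{eq-elem} to $2^ku$ and $\theta_{j,k}\le4^k\theta_j$ to get
\[
\pi_{j,k}(u)\le Ct\,2^{ak}\theta_j^{-a/4}\theta_{j,k}^{a/2}\Psi(2^ku)
\le Ct\,2^{\beta k}\theta_j^{a/4}\Psi(u).
\]
This proves \eqref{eq-sum-m}.

\emph{Step 2: information.} Let $I_k$ be the mutual information between $Y$ and $\Xi_k$.
We use the Gaussian channel bound \cite{CT}: an observation $B^{1/2}Y+G$ carries at most
$\frac12\tr(B\operatorname{Cov}Y)$ information about $Y$. In particular, $I_k\to0$ as
$k\to-\infty$. Given $\Xi_k$, observing $\Xi_{k+1}$ amounts to observing
\[
H_{k+1}\Xi_{k+1}-H_k\Xi_k=(H_{k+1}-H_k)Y+Z',
\]
where $Z'$ is Gaussian with covariance $H_{k+1}-H_k$ and is independent of $(Y,\Xi_k)$.
Hence $I_{k+1}-I_k\le\frac12\E\langle(H_{k+1}-H_k)D_k,D_k\rangle\le8\fm_k$.

A probability measure with mean $w$ has entropy at least $|w|^2/2$ relative to $\gamma$.
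By this fact and the data processing inequality, $\bar g_k:=\E[g\mid\Xi_k]$ satisfies
\begin{equation}\label{eq-info}
\E|\bar g_k|^2\le2I_k\le C\delta t\,2^{\beta k}\Lambda\qquad(k\ge0).
\end{equation}

\emph{Step 3: variances.} Let $f=(\psi(x_i))_{i\in S}$ and $f_k=\E[f\mid\Xi_k]$. We claim
that
\begin{equation}\label{eq-var}
\E|f-f_k|^2\le C4^{-k}\Lambda\qquad(k\ge0).
\end{equation}
Let $\Pi$ be the spectral projection of $\Sigma$ for $[\tau_k,\infty)$. Put
$d_i'=\langle v_i,\Pi D_k\rangle$ and $d_i''=\langle v_i,(I-\Pi)D_k\rangle$. By
\eqref{eq-sum-m}, $\fm_k/(\delta\Gamma_k)\le C\Lambda$. We have $H_k=\Gamma_kI$ on the
range of $\Pi$ and $H_k=4^k\Gamma_k\Sigma/\tau$ on its kernel. Also
$\delta\sum_{i\in S}v_iv_i^*\preceq\Sigma/\tau$. Consequently
\[
\sum_{i\in S}\E d_i'^{\,2}\le C\Lambda,\qquad
\sum_{i\in S}\E d_i''^{\,2}\le C4^{-k}\Lambda .
\]
The variable $x_i-d_i'-d_i''$ is a function of $\Xi_k$, and
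\[
|\psi(x_i)-\psi(x_i-d_i'-d_i'')|\le|d_i'|\min\{1,|x_i|+|d_i'|\}+|d_i''|.
\]
By \eqref{eq-subg}, $d_i'$ is $2\Gamma_k^{-1/2}$-subgaussian. So \eqref{eq-tail} gives
\[
\E\,d_i'^{\,2}\min\{1,|x_i|+|d_i'|\}^2
\le C4^{-k}\bigl(\E\Psi(x_i)+\E d_i'^{\,2}+e^{-t}\bigr).
\]
Summing over $S$, where $\theta_i=1$, proves \eqref{eq-var}.

\emph{Step 4: summation.} The martingale $(f_k)$ converges to $f$ in $L_2$. We have
$\E|f_0|^2\le C\Lambda$ and $\E|f_{k+1}-f_k|^2\le\E|f-f_k|^2$. By \eqref{eq-info} and
\eqref{eq-var},
\[
\E\langle g,f\rangle=\E\langle\bar g_0,f_0\rangle
+\sum_{k\ge0}\E\langle\bar g_{k+1},f_{k+1}-f_k\rangle
\le C\sqrt{\delta t}\,\Lambda\sum_{k\ge0}2^{(\beta/2-1)k}.
\]
The last sum is at most $C/(2-b)$.
\end{proof}

\section{Choosing the signs}\label{sect-signs}

\begin{theorem}\label{th-signs}
Let $m$ be even, and let $E\subset\R^m$ satisfy \eqref{eq-delta}. There are signs
$\eta_j$ with $\eta_{2l-1}=-\eta_{2l}$ for all $l$ such that, for every $x\in E$,
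\[
\Bigl|\sum_j\eta_j\psi(x_j)\Bigr|\le\frac C{2-b}\sqrt{\frac\delta a}\,\sum_j\Phi(x_j),
\qquad\Bigl|\sum_j\eta_jx_j^2\Bigr|\le C\sqrt\delta\sum_jx_j^2.
\]
\end{theorem}

Throughout the proof, $\lambda:=C_*(2-b)^{-1}\sqrt{\delta/a}$, where $C_*$ is a large
absolute constant.

\subsection{One group of coordinates}

Let $\omega$ be regular, and let $\tau>0$ be such that
$S=\{j\colon\tau\le\omega_j<\tau e^{1/a}\}$ is nonempty. Define
\[
\vartheta_j:=e^{-\frac a4|\log(\omega_j/\tau)|},\qquad
\mathcal N_\tau:=\sum_{j=1}^m\min\bigl\{(\omega_j/\tau)^2,(\omega_j/\tau)^{7/8}\bigr\}\ge|S|,
\]
\[
\cK_\tau:=\Bigl\{s\in\R^S\colon\Bigl|\sum_{i\in S}s_i\psi(x_i)\Bigr|
\le\lambda\sum_{j=1}^m\vartheta_j\Phi(x_j)\ \ \forall x\in E\Bigr\}.
\]
Since $\vartheta_i\ge e^{-1/4}$ on $S$, this symmetric closed convex set contains a
neighborhood of $0$.

\begin{lemma}\label{lem-dist}
For every $A\ge1$, we have $\E\dist(g,A\cK_\tau)^2\le Ce^{-1/a}A^{-3}\mathcal N_\tau$.
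\end{lemma}

\begin{proof}
Let $t=2/a+4\log A$ and $P(y)=\sum_j\vartheta_j\Phi(x_j(y))$. We first restate
Lemma~\ref{lem-width}. If $\omega_j>\tau e^t$, use $\Psi\le\epsilon\Phi+\epsilon^{-1}$
with $\epsilon=(\tau e^t/\omega_j)^{a/4}$. Otherwise use $\Psi\le\Phi$. This gives
\[
\Lambda\le e^{at/4}\,\E P(Y)+2e^{-7t/8}\mathcal N_\tau .
\]
Moreover, $\sqrt t\,e^{at/4}\le CA/\sqrt a$. Let $Y$ be a maximizer over a finite subset of
$\R^N$, and let these subsets increase to a dense set. For any given absolute constant
$C_1$ and large enough $C_*$, we obtain
\begin{equation}\label{eq-pen}
\E\sup_y\Bigl[C_1\sum_{i\in S}g_i\psi(x_i(y))-\tfrac12A\lambda P(y)\Bigr]
\le A\lambda e^{-7t/8}\mathcal N_\tau .
\end{equation}

For a finitely supported measure $\nu\ge0$ on $\R^N$, put
$u_i(\nu)=\int\psi(x_i(y))\,d\nu$ and $\cost(\nu)=A\lambda\int P\,d\nu$. Note that
$\cost(\nu)\ge\frac13A\lambda\sum_{i\in S}u_i(\nu)$. Lagrange duality, applied to finitely
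many constraints and followed by a monotone limit, gives
\[
\tfrac12\dist(g,A\cK_\tau)^2=\sup_{\nu^\pm}\Bigl[\sum_{i\in S}
\bigl(g_i(u_i^+-u_i^-)-\tfrac12(u_i^+-u_i^-)^2\bigr)-\cost(\nu^++\nu^-)\Bigr],
\]
where $u_i^\pm=u_i(\nu^\pm)$. Let $M=24t/(A\lambda)$, and define
\[
h(u^+,u^-):=(u^+-u^-)\min\bigl\{1,\bigl(2-(u^++u^-)/M\bigr)_+\bigr\}.
\]
The $i$th summand above is at most
$g_ih(u_i^+,u_i^-)+\frac12g_i^2\one_{\{u_i^++u_i^->M\}}$. Half of the cost is at least
$4t$ times the number of indices with $u_i^++u_i^->M$. Therefore
\[
\tfrac12\dist(g,A\cK_\tau)^2\le\sum_{i\in S}\bigl(\tfrac12g_i^2-4t\bigr)_+
+\sup_{\nu^\pm}\Bigl[\sum_{i\in S}g_ih(u_i^+,u_i^-)-\tfrac12\cost(\nu^++\nu^-)\Bigr].
\]
The first term has mean at most $e^{-t}\mathcal N_\tau$. The function $h$ is
$C$-Lipschitz and vanishes outside $[0,2M]^2$. So it is a $CM$-Lipschitz function of the
pair $(e^{-u^+/M},e^{-u^-/M})$. By the Sudakov--Fernique inequality, the second term has
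mean at most
\begin{equation}\label{eq-sf}
2\,\E\sup_\nu\Bigl[C_1M\sum_{i\in S}g_i\bigl(1-e^{-u_i(\nu)/M}\bigr)-\tfrac12\cost(\nu)\Bigr].
\end{equation}

For fixed $\nu$, let $Y_\nu$ be the sum, with independent random signs, of the points of a
Poisson process with intensity $\nu/M$. Then
\[
\E\psi(x_i(Y_\nu))=1-e^{-u_i(\nu)/M},\qquad\E P(Y_\nu)\le M^{-1}\int P\,d\nu .
\]
The inequality holds because $\Phi(u)$ is a concave, hence subadditive, function of $u^2$.
So the bracket in \eqref{eq-sf} is at most $M$ times the supremum in \eqref{eq-pen}.
Altogether,
\[
\E\dist(g,A\cK_\tau)^2\le Cte^{-7t/8}\mathcal N_\tau\le Ce^{-3t/4}\mathcal N_\tau,
\]
and $e^{-3t/4}\le e^{-1/a}A^{-3}$.
\end{proof}

\subsection{From distances to a smooth density}

\begin{lemma}\label{lem-dirichlet}
Let $\cK\subset\R^n$ be a symmetric closed convex set with nonempty interior, and let
$\mathcal D>0$. Assume that $\E\dist(g,A\cK)^2\le\mathcal DA^{-3}$ for all $A\ge1$. Then
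there is $f\in C_c^\infty(\R^n)$, supported in $C\cK$, with $\int f^2\,d\gamma=1$ and
$\int|\nabla f|^2\,d\gamma\le C\mathcal D$.
\end{lemma}

\begin{proof}
Let $g^1,g^2,\dots$ be independent copies of $g$. Let $w^r$ be the difference between
$g^r$ and its nearest point in $2^{r/4}A\cK$, and put $w^0=0$ and
$\tilde g^r=g^r-\sqrt2\,w^{r-1}$. Then
\[
\sum_{r\ge1}2^{-r/2}\tilde g^r=\sum_{r\ge1}2^{-r/2}(g^r-w^r)\in6A\cK .
\]
The vectors $\tilde g^1,\dots,\tilde g^{r-1}$ determine $w^{r-1}$. By the chain rule, the
entropy of the law of $(\tilde g^r)$ relative to that of $(g^r)$ is
$\sum_r\E|w^r|^2\le2\mathcal DA^{-3}$. Since $\sum_r2^{-r/2}g^r$ has law $\gamma$, the data
processing inequality gives
\begin{equation}\label{eq-small}
\gamma(6A\cK)\ge\exp(-2\mathcal DA^{-3})\qquad(A\ge1).
\end{equation}

Let $(X_u)$ be the stationary Ornstein--Uhlenbeck process in $\R^n$ with covariance
$e^{-|u-u'|}I$, and let $T\in\mathbb N$. Require that $X_0,X_1,\dots,X_T\in6\cK$. For each
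$r\ge1$, require also that the increments of $X$ over the $2^rT$ dyadic intervals of
length $2^{-r}$ in $[0,T]$ lie in $6\sqrt2\,2^{-r/8}\cK$. These increments have covariance
$\sigma^2I$ with $\sigma^2\le2^{1-r}$. By \eqref{eq-small}, each condition at level $r$
has probability at least $\exp(-2\mathcal D2^{-9r/8})$. The Gaussian correlation
inequality \cite{Roy} shows that all conditions hold together with probability at least
$e^{-C\mathcal DT}$. On that event, $X_u\in100\cK$ for all $u\le T$.

Let $\lambda_1$ be the infimum of $\int|\nabla f|^2d\gamma/\int f^2d\gamma$ over nonzero
$f\in C_c^\infty(U)$, where $U$ is the interior of $101\cK$. By the spectral theorem for
the killed semigroup, $X$ stays in $U$ up to time $T$ with probability at most
$e^{-\lambda_1T}$. Hence $\lambda_1\le C\mathcal D$.
\end{proof}

\begin{lemma}\label{lem-density}
There is an even probability density $\rho\in C_c^\infty(\R^m)$ with
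$\|\partial_j\rho\|_{L_1}\le C$ for every $j$, supported in $C\cK$, where
\[
\cK:=\Bigl\{s\in\R^m\colon\Bigl|\sum_js_j\psi(x_j)\Bigr|\le\lambda\sum_j\Phi(x_j)\ \
\forall x\in E\Bigr\}.
\]
\end{lemma}

\begin{proof}
The maps $\rho\mapsto\|\partial_j\rho\|_{L_1}$ are convex, and symmetrizing $\rho$ does
not increase them. By separation of convex sets in $\R^m$, it suffices to find, for each
vector $\omega^0$ of positive weights, a density $\rho\in C_c^\infty(\R^m)$ supported in
$C\cK$ with $\sum_j\omega_j^0\|\partial_j\rho\|_{L_1}\le C\sum_j\omega_j^0$.

The matrix $\mathcal M=(\delta\langle v_i,v_j\rangle^2)_{i,j}$ has column sums
$|v_j|^2\le1$. So $\omega:=\sum_{n\ge0}2^{-n}\mathcal M^n\omega^0$ satisfies
\[
\omega\ge\omega^0,\qquad\sum_j\omega_j\le2\sum_j\omega_j^0,\qquad\mathcal M\omega\le2\omega .
\]
The last inequality is exactly \eqref{eq-regular}.

Partition the coordinates into the groups $S$ that correspond to $\tau=e^{l/a}$,
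$l\in\mathbb Z$. For each $j$, the sum of $\vartheta_j$ over these values of $\tau$ is at
most $10$. Hence $\prod_\tau\cK_\tau\subset10\cK$. For each nonempty group,
Lemmas~\ref{lem-dist} and~\ref{lem-dirichlet} give a function $f_\tau$ on $\R^S$. Let $f$
be the product of these functions. Since $\omega_j<\tau e^{1/a}$ on the group of $\tau$,
\[
\sum_j\omega_j\int(\partial_jf)^2d\gamma\le C\sum_\tau\tau\mathcal N_\tau
=C\sum_j\omega_j\sum_\tau\min\bigl\{\omega_j/\tau,(\tau/\omega_j)^{1/8}\bigr\}
\le C\sum_j\omega_j .
\]
Let $\rho$ be the Lebesgue density of $f^2\,d\gamma$, and write $\|\cdot\|$ for the norm of
$L_2(\gamma)$. Integration by parts gives $\|s_jf\|^2=1+2\int s_jf\,\partial_jf\,d\gamma$,
so $\|s_jf\|\le1+2\|\partial_jf\|$. Thus
\[
\|\partial_j\rho\|_{L_1}\le2\|\partial_jf\|+\|s_jf\|\le3+2\|\partial_jf\|^2,
\]
and the required bound follows.
\end{proof}

\subsection{The quadratic form}

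For a probability measure $\mathsf P$, let $\Delta(\mathsf P,w)$ be the total variation
distance, normalized to lie in $[0,1]$, between $\mathsf P$ and its translate by $w$. It
is even and subadditive in $w$. Let $\mathbf e_j$ be the coordinate vectors.

Taken alone, the second inequality of Theorem~\ref{th-signs} is of the type proved in
\cite{MSS}. We need it for the same signs as the first, so we construct a measure for it
as well. The construction uses a resolvent barrier, as in \cite{BSS}.

\begin{lemma}\label{lem-quad}
There is a probability measure $\mathsf Q$ on
$\cK_2:=\{s\colon I+\sqrt\delta\sum_js_jv_jv_j^*\succeq0\}$ such that
$0\le\int s_j\,d\mathsf Q\le\sqrt\delta$ and $\Delta(\mathsf Q,h\mathbf e_j)\le2h$ for all
$j$ and $0<h\le1$.
\end{lemma}

\begin{proof}
We choose the coordinates one at a time, starting with $A_0=I$. Given $A_{j-1}\succ0$,
put $\sigma_j=\sqrt\delta\langle A_{j-1}^{-1}v_j,v_j\rangle$. Draw $s_j$ with density
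$(1+\sigma_js)_+/Z(\sigma_j)$ relative to the standard Gaussian measure on $\R$. Here
$Z(\sigma)=\E(1+\sigma g_1)_+\ge1$ is nondecreasing in $\sigma\ge0$. Then
$A_j:=A_{j-1}+\sqrt\delta s_jv_jv_j^*\succ0$, and
\[
A_j^{-1}=A_{j-1}^{-1}-\frac{\sqrt\delta\,s_j}{1+\sigma_js_j}\,
A_{j-1}^{-1}v_jv_j^*A_{j-1}^{-1}.
\]
The conditional mean of $s_j/(1+\sigma_js_j)$ is
$\E[g_1\one_{\{1+\sigma_jg_1>0\}}]/Z(\sigma_j)\ge0$. Hence $\E A_j^{-1}\preceq I$ for all
$j$. By Gaussian integration by parts, the conditional mean of $s_j$ lies in
$[0,\sigma_j]$. So $0\le\E s_j\le\sqrt\delta\le1$. On the negative half-line the
conditional density is at most $1$, so $\E(s_j)_-\le\frac12$ and $\E(s_j)_+\le\frac32$.

Let $\mathsf Q$ be the law of $s$. Its density relative to $\gamma$ is
$\det A_m/\prod_jZ(\sigma_j)$ where all $A_j$ are positive definite, and is $0$ elsewhere.
This function is nondecreasing in each coordinate. So the Lebesgue density $q$ satisfies
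$q(s+h\mathbf e_j)\ge q(s)e^{-hs_j-h^2/2}$, and
$\Delta(\mathsf Q,h\mathbf e_j)\le\E(hs_j+h^2/2)_+\le2h$.
\end{proof}

\subsection{Rounding}

The next lemma is the balancing argument of Karingula and Lovett \cite{KL}, which
simplifies that of \cite{GFL}. We include the proof because we need it for general
measures.

\begin{lemma}\label{lem-kl}
Let $\mathsf P$ be a probability measure with mean $z$, concentrated on a closed convex set
$\mathcal G\subset\R^d$. If $\Delta(\mathsf P,6w_l)\le1/3$ for $l=1,\dots,n$, then
$z+\sum_l\epsilon_lw_l\in\mathcal G$ for some signs $\epsilon_l$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $d$ at once. The case $n=0$ is clear. Put $w=w_n$, and
let $\mathsf P_\pm$ be the translates of $\mathsf P$ by $\pm3w$. Define a probability
measure $\mathsf P'$ on $\R^d\times\{0,1\}$ by placing $\frac12(\mathsf P_+\vee\mathsf P_-)$
at height $0$ and $\frac12(\mathsf P_+\wedge\mathsf P_-)$ at height $1$. Its mean is
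$(z,\beta)$ with $\beta\ge1/3$. Passing from two numbers to their maximum and minimum is a
contraction of $\ell_1^2$. Hence $\Delta(\mathsf P',(6w_l,0))\le1/3$.

The measure $\mathsf P'$ is concentrated on the closed convex set of pairs $(y,h)$,
$0\le h\le1$, for which $y+Jw\subset\mathcal G$ for some closed interval $J\subset[-3,3]$
of length $6h$. By induction, this set contains
$(z+\sum_{l<n}\epsilon_lw_l,\beta)$ for some signs. A closed subinterval of $[-3,3]$ of
length at least $2$ contains $1$ or $-1$, and this gives $\epsilon_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-signs}]
Let $\mathsf P=\rho\otimes\mathsf Q\otimes\mathsf Q$, with $\rho$ and $\mathsf Q$ from
Lemmas~\ref{lem-density} and~\ref{lem-quad}. It is concentrated on
$C\cK\times\cK_2\times\cK_2$ and has mean $(0,\bar s,\bar s)$, where
$0\le\bar s_j\le\sqrt\delta$. Put $u_l=\mathbf e_{2l-1}-\mathbf e_{2l}$ and
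$w_l=c(u_l,u_l,-u_l)$. For a small absolute $c$ we have $\Delta(\mathsf P,6w_l)\le1/3$.
Lemma~\ref{lem-kl} gives $\eta=\sum_l\epsilon_lu_l$ with $c\eta\in C\cK$ and
$\bar s\pm c\eta\in\cK_2$. The first inclusion is the first inequality of the theorem. The
second gives
\[
\pm c\sqrt\delta\sum_j\eta_jv_jv_j^*\preceq I+\sqrt\delta\sum_j\bar s_jv_jv_j^*\preceq2I.
\]
Since $|y|^2=\delta\sum_jx_j(y)^2$, this is the second inequality.
\end{proof}

\section{Proof of Theorem~\ref{th-equal}}\label{sect-equal}

The complex case reduces to the real one as in Section~\ref{sect-random}. Let
\[
b=1+p_1/2,\qquad a=\min\{p_0/4,(2-p_1)/8\},\qquad B=(2-p_1)^{-3}p_0^{-1}.
\]
For $p\in[p_0,p_1]$ we have $b-p\ge(2-p)/2$ and $p-2a\ge p/2$. Therefore
\[
\int_0^\infty\Phi(r)\frac{dr}{r^{1+p}}=\frac1{b-p}+\frac1{p-2a}
\le\frac2{2-p}+\frac2p\le C\int_0^\infty\psi(r)\frac{dr}{r^{1+p}}.
\]
Apply the first inequality of Theorem~\ref{th-signs} to $rx$, and integrate against
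$r^{-1-p}\,dr$. Together with the second inequality, this gives
\begin{equation}\label{eq-halve}
\Bigl|\sum_j\eta_j|x_j|^p\Bigr|\le C\sqrt{B\delta}\,\sum_j|x_j|^p
\qquad\forall x\in E,\ \forall p\in[p_0,p_1]\cup\{2\}.
\end{equation}

Suppose that $2M$ points, $M\ge m$, satisfy \eqref{eq-mz} for these exponents with
accuracy $\eps'\le1/2$. By the case $p=2$ and \eqref{eq-nik}, the restrictions of $F_N$ to
these points satisfy \eqref{eq-delta} with $\delta=KN/M\le1$. By \eqref{eq-halve}, the $M$
points with $\eta_j=1$ satisfy \eqref{eq-mz} for the same exponents with accuracy
$\eps'+C\sqrt{BKN/M}$.

For large $J$, Theorem~\ref{th-random} provides $2^Jm$ points with accuracy $\eps/4$.
Halve this sample $J$ times. The added errors sum to at most
$C\sqrt{BKN/m}\sum_{i\ge0}2^{-i/2}$, which is at most $\eps/4$ under the assumption on $m$.
In particular, the accuracy stays below $1/2$ at every step.
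\qed

\section{Proof of Theorem~\ref{th-lower}}\label{sect-lower}

Put
\[
n=\lceil\eps^{-2}\rceil,\quad q=\bigl\lfloor\min\{2/p,\tfrac14\log_2N\}\bigr\rfloor\ge1,
\quad\alpha=\frac1{KN},\quad\sigma=(2^q+1)^{-1/2}.
\]
Then $n(2^q+1)\le N$ and $\frac12\le(2\sigma)^p\le\frac43$. Write $[n]=\{1,\dots,n\}$.
Label $n$ of the coordinates of $y\in\R^N$ as $y_u$, $u\in[n]$, and another $n2^q$ of them
as $y_{w,i}$, where $w\in[n]$ and $i\in\{\pm1\}^q$.

The space $\Omega$ has $N$ \emph{base points} of mass $\alpha$ each, at which $f_y$ takes
the values of the coordinates of $y$. It also has \emph{top points}
$(u,w,l)\in[n]\times[n]\times[q]$ of mass $\alpha/(nq)$ each, at which
\[
f_y(u,w,l)=\sigma\Bigl(y_u+\sum_{i\in\{\pm1\}^q}i_l\,y_{w,i}\Bigr).
\]
The total mass so far is at most $2/K\le1$. The remaining mass is placed at one point
where all $f_y$ vanish. Since $\sup|f_y|\le|y|$ and $\|f_y\|_{L_2(\mu)}^2\ge\alpha|y|^2$,
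the space $F_N=\{f_y\}$ satisfies \eqref{eq-nik}.

Suppose that $m$ points satisfy \eqref{eq-mz}. Let $c_{u,w,l}$ be the multiplicity of the
top point $(u,w,l)$ among them, and put $k_{w,l}=\sum_uc_{u,w,l}$ and $\kappa=m\alpha/q$.
If $f,f'\in F_N$ have equal moduli at the base points, subtracting the inequalities
\eqref{eq-mz} for $f$ and $f'$ gives
\begin{equation}\label{eq-test}
\Bigl|\sum_{u,w,l}\Bigl(c_{u,w,l}-\frac\kappa n\Bigr)\bigl(|f|^p-|f'|^p\bigr)(u,w,l)\Bigr|
\le\eps m\int\bigl(|f|^p+|f'|^p\bigr)\,d\mu .
\end{equation}
We use \eqref{eq-test} twice, with the identity $|r+r'|^p-|r-r'|^p=2^prr'$ for
$r,r'\in\{\pm1\}$.

First fix $w$ and $i\ne i'$, and take $y=\mathbf e_{w,i}\pm\mathbf e_{w,i'}$. Both
integrals in \eqref{eq-test} are at most $4\alpha$, so
$|\sum_li_li_l'(k_{w,l}-\kappa)|\le16\eps q\kappa$. Up to a global sign, $(i_li_l')_l$ can
be any sign pattern. Hence $\sum_l|k_{w,l}-\kappa|\le q\kappa/4$. So, for each $w$, at
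least half of the indices $l$ satisfy $k_{w,l}\ge\kappa/2$.

Next, fix signs $r_u$ and choose one $i(w)$ for each $w$. Take
$y=\sum_w\mathbf e_{w,i(w)}\pm\sum_ur_u\mathbf e_u$. Both integrals are now at most
$4n\alpha$. Choosing each $i(w)$ to match the signs of the inner sums below, we get
\[
\sum_{w,l}\Bigl|\sum_ur_u\Bigl(c_{u,w,l}-\frac\kappa n\Bigr)\Bigr|\le16\eps nq\kappa .
\]
Average this over independent random signs $r_u$. The $c_{u,w,l}$ are nonnegative
integers, so Khintchine's inequality gives
$\E|\sum_ur_uc_{u,w,l}|\ge\sqrt{k_{w,l}/2}$. Also
$\frac\kappa n\E|\sum_ur_u|\le\kappa/\sqrt n\le\eps\kappa$. Therefore
$\frac14nq\sqrt\kappa\le17\eps nq\kappa$, that is, $\kappa\ge(68\eps)^{-2}$. It follows
that
\[
m=\kappa qKN\ge c\,\eps^{-2}KN\min\{1/p,\ \log N\},
\]
as claimed.
\qed

\end{document}
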